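\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{Singularities of secant varieties through orders of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olano, Raychaudhury and Song determined when the secant variety of a smooth projective variety, embedded by a sufficiently positive line bundle, is $p$-Du Bois, and when it is pre-$1$-rational. We give short proofs of their theorems by restricting logarithmic forms to the fibers of the standard resolution. Neither Hodge modules nor extension theorems for differential forms are needed. The proofs show that their reflexivity criterion and their classification of the pre-$1$-rational cases hold for every $3$-very ample line bundle.
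\end{abstract}

\maketitle

\section{Introduction}

Secant varieties are a natural testing ground for the higher Du Bois and higher rational singularities of \cite{SVV}: they are rarely local complete intersections, yet they have an explicit resolution with a single smooth exceptional divisor. Their place among these classes of singularities was found by Olano, Raychaudhury and Song \cite{ORS}. The purpose of this article is to give a simpler proof of their results.

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq1$, and $L$ is a \emph{$3$-very ample} line bundle: $H^0(L)\to H^0(L|_\xi)$ is onto for every subscheme $\xi\subset X$ of length $4$. Let $\Sigma\subseteq\PP(H^0(L))$ be the secant variety of $X$. For $x\in X$, let $b_x\colon F_x\to X$ be the blow-up at $x$, with exceptional divisor $E_x$, and put
\[M_x:=b_x^*L(-2E_x).\]
In the terminology of \cite{ORS}, $L$ has the \emph{$(Q_p)$-property} if the following hold for all $x\in X$:
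\begin{itemize}
\item[$(Q1)$] $\operatorname{Sym}^iH^0(L\otimes\cI_x^2)\to H^0(L^{i}\otimes\cI_x^{2i})$ is onto for $i\geq1$;
\item[$(Q2)$] $M_x$ is ample;
\item[$(Q3_p)$] $H^i(\Omega^a_{F_x}\otimes M_x^j)=0$ for $i,j\geq1$ and $0\leq a\leq p$.
\end{itemize}
Ullery proved that $(Q1)$ makes $\Sigma$ normal \cite[Theorem D]{Ull}. Chou and Song then showed that under $(Q_0)$ the singularities of $\Sigma$ are Du Bois, and are rational exactly when $\cO_X$ has no higher cohomology \cite{CS}.

The four statements below are those of \cite{ORS}, with the same letters. There, Theorems \ref{A} and \ref{B} are stated under $(Q_p)$, and Theorem \ref{D} under $(Q_1)$. We keep only the hypotheses that our proofs use.

\medskip
\noindent\textbf{Higher Du Bois singularities.}
Let $\DB^k_\Sigma$ be the $k$-th graded piece of the Du Bois complex of $\Sigma$. The first result concerns its higher cohomology; that $(Q3_p)$ suffices here is already noted in \cite{ORS}.

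\begin{introthm}\label{A}
If $L$ satisfies $(Q3_p)$, then $\cH^0(\DB^k_\Sigma)\to\DB^k_\Sigma$ is a quasi-isomorphism for $0\leq k\leq p$. That is, $\Sigma$ is pre-$p$-Du Bois.
\end{introthm}

The open set $U:=\Sigma\setminus X$ is smooth. Writing $\iota\colon U\to\Sigma$ for the inclusion, we have restriction maps
\[\delta_k\colon\cH^0(\DB^k_\Sigma)\longrightarrow\iota_*\Omega^k_U.\]
If $\Sigma$ is normal, for instance under $(Q1)$, the target is the reflexive hull $\Omega^{[k]}_\Sigma$ of $\Omega^k_\Sigma$, and $\delta_k$ is the map studied in \cite{ORS}.

\begin{introthm}\label{B}
The map $\delta_0$ is an isomorphism. For $p\geq1$, the maps $\delta_1,\dots,\delta_p$ are all isomorphisms if and only if $H^k(\cO_X)=0$ for $1\leq k\leq p$.
\end{introthm}

Together these give the main criterion.

\begin{introcor}\label{C}
Suppose that $0\leq p\leq\lfloor n/2\rfloor$ and that $L$ has the $(Q_p)$-property. Then $\Sigma$ is $p$-Du Bois if and only if $H^k(\cO_X)=0$ for $1\leq k\leq p$.
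\end{introcor}

\noindent\textbf{Higher rational singularities.}
The same method treats the dual complexes.

\begin{introthm}\label{D}
The variety $\Sigma$ is pre-$1$-rational if and only if $X$ is a rational normal curve (necessarily of degree at least $3$).
\end{introthm}

\noindent\textbf{An example.}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree at least $n+5$, with $n\geq2$, and let $L=\cO_X(3)$. Then $H^n(M_x)\cong H^n(L)\neq0$, so even $(Q3_0)$ fails. Theorem \ref{B} still shows that $\delta_k$ is an isomorphism for $k<n$, and is not for $k=n$.

\medskip
\noindent\textbf{The proofs and earlier work.}
The standard resolution of $\Sigma$ has fibers $F_x$ over the points of $X$. Along $F_x$, the bundle of logarithmic $1$-forms is an extension of the Atiyah bundle $A_x$ of $M_x$ by a trivial bundle. All the theorems are read off from this.

The main saving is in Theorem \ref{B}. The proof in \cite{ORS} first extends reflexive forms to the resolution. For $p<n$ this uses Saito's decomposition theorem in the form given by Kebekus and Schnell \cite{KS}; for $p\geq n$ it uses their extension theorem and a theorem of \cite{CS} on the canonical sheaf. It then combines the local vanishing behind Theorem \ref{A} with two inductions concerning forms on the exceptional divisor. We replace all of this by one observation: if $X$ has no forms of degrees $1,\dots,k$, then the leading term of a $k$-form along the exceptional divisor can only come from $X$. This rules out poles and gives membership in $\cH^0(\DB^k_\Sigma)$ at the same time. For the converse we write down one form.

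For Theorem \ref{D}, a comparison of two Chern classes replaces the computation of the higher direct images of the cotangent bundle of the exceptional divisor. For Theorem \ref{A} we keep the reduction to local vanishing made in \cite{ORS}, and essentially their filtration. The vanishing itself follows by descending induction on the order of zero, in place of formal functions, the splitting of the conormal bundle of $F_x$ and the decomposition of its symmetric powers.

The techniques have well-known antecedents. The closest are the computations for cones in \cite[Appendix B]{KS} and \cite[\S7]{SVV}. Lowering poles fiber by fiber occurs in \cite{GKKP}. Excluding a residue by means of a Chern class goes back to Wahl \cite[Lemma 1.3]{Wah}; see also \cite[\S3]{GK}. The symmetrized forms in the proof of Theorem \ref{B} are those of Mumford \cite{Mum} and Beauville \cite{Bea}. Among later works, \cite{OR} builds on the theorems of \cite{ORS} to study local cohomology, and \cite{CDOR} uses mixed Hodge modules to compute many invariants of $\Sigma$ under $3$-very ampleness alone. In particular, \cite{CDOR} shows that $\Sigma$ is a rational homology manifold only for $X\cong\PP^1$, a close relative of Theorem \ref{D}.

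Section \ref{prelim} recalls the definitions and the resolution, and introduces $A_x$. Theorems \ref{A} and \ref{B} and Corollary \ref{C} are proved in Section \ref{secDB}, and Theorem \ref{D} in Section \ref{secrat}.

\section{Preliminaries}\label{prelim}

\subsection{Hodge theory}
We use the definitions of \cite{SVV}. For a variety $Z$ of dimension $d$, put $\mathbf D_Z(-):=\RR\mathcal{H}om(-,\omega_Z^\bullet)[-d]$. Then $Z$ is called:
\begin{itemize}
\item \emph{pre-$p$-Du Bois} if $\cH^i(\DB^k_Z)=0$ for $i>0$ and $0\leq k\leq p$;
\item \emph{$p$-Du Bois} if moreover $Z$ is seminormal, $\operatorname{codim}Z_{\rm sing}\geq2p+1$, and $\cH^0(\DB^k_Z)$ is reflexive for $0\leq k\leq p$;
\item \emph{pre-$p$-rational} if $\cH^i(\mathbf D_Z(\DB_Z^{d-k}))=0$ for $i>0$ and $0\leq k\leq p$.
\end{itemize}

Let $f\colon Y\to Z$ be a resolution which is an isomorphism outside a smooth closed subvariety $S\subset Z$, and suppose that $D=f^{-1}(S)$ is a smooth divisor. There is an exact triangle
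\begin{equation}\label{descent}
\DB^k_Z\longrightarrow\RR f_*\Omega^k_Y\oplus\Omega^k_S\longrightarrow\RR f_*\Omega^k_D\xrightarrow{+1}
\end{equation}
whose second map is the difference of the pull-backs \cite[Proposition 4.11]{DB}. Since $\Omega^k_Y(\log D)(-D)$ is the kernel of the surjection $\Omega^k_Y\to\Omega^k_D$, it can also be written as
\begin{equation}\label{steenbrink}
\RR f_*\Omega^k_Y(\log D)(-D)\longrightarrow\DB^k_Z\longrightarrow\Omega^k_S\xrightarrow{+1};
\end{equation}
see \cite[Proposition 3.3]{Ste}. We need nothing else about the Du Bois complex.

\subsection{The resolution of the secant variety}
Let $\Phi$ be the blow-up of $X\times X$ along the diagonal, with projections $q,r\colon\Phi\to X$. The map $q$ is smooth with fibers $F_x$, and $r|_{F_x}=b_x$. The quotient of $\Phi$ by the involution exchanging the factors is a double cover $\theta\colon\Phi\to X^{[2]}$ of the smooth Hilbert scheme of two points. It is ramified along the exceptional divisor, and $(\theta,q)$ identifies $\Phi$ with the universal subscheme. Thus $\Phi$ is a smooth divisor in the $\PP^1$-bundle of secant lines
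\[P:=\{(\xi,z)\in X^{[2]}\times\Sigma\mid z\in\langle\xi\rangle\}.\]
The projections $\pi\colon P\to X^{[2]}$ and $t\colon P\to\Sigma$ restrict on $\Phi$ to $\theta$ and $q$. We use the following standard facts, valid for every $3$-very ample $L$:
\begin{enumerate}
\item[(G1)] $t$ is an isomorphism over $U$ \cite[Lemma 1.1]{Ull};
\item[(G2)] $t^{-1}(X)=\Phi$ as schemes (\cite[Lemma 3.8]{Ver}, \cite[Lemma 1.2]{Ull});
\item[(G3)] $\cO_P(-\Phi)|_{F_x}\cong M_x$ \cite[proof of Lemma 2.3]{Ull}.
\end{enumerate}
In particular $\dim\Sigma=2n+1$, and $X$ has codimension $n+1$ in $\Sigma$.

Condition $(Q2)$ is automatic. This is implicit in the description of $t$ as a blow-up in \cite{Ver}; we include a direct argument.

\begin{lemma}\label{ample}
Each $M_x$ is globally generated and ample. Hence $\cO_P(-\Phi)$ is $t$-ample.
\end{lemma}

\begin{proof}
By (G2) and (G3), local equations of $X$ at $x$ generate $M_x$. For $y\neq x$, the embedded tangent spaces $\mathbb T_x$ and $\mathbb T_y$ of $X$ are disjoint, since two tangent lines that meet would give a subscheme of length $4$ in a plane. So the projection from $\mathbb T_x$, which is given by sections of $M_x$, is defined and unramified on $F_x\setminus E_x$. Also $M_x|_{E_x}\cong\cO_{\PP^{n-1}}(2)$. Thus $|M_x|$ contracts no curve, and $M_x$ is ample. Relative ampleness is checked on fibers \cite[Theorem 1.7.8]{Laz}.
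\end{proof}

\subsection{Logarithmic forms along the fibers}
Put $W^k:=\Omega^k_P(\log\Phi)$. In local coordinates $z,y_1,\dots,y_{2n}$ with $\Phi=\{z=0\}$, this bundle has a basis consisting of the forms $dy_I$ and $\frac{dz}{z}\wedge dy_J$. This shows that we have subbundles
\[q^*\Omega^k_X\ \subseteq\ \Omega^k_\Phi=\Omega^k_P/W^k(-\Phi)\ \subseteq\ W^k|_\Phi.\]
By \eqref{descent}, a section of $\cH^0(\DB^k_\Sigma)$ is a pair of forms, on $P$ and on $X$, that agree on $\Phi$. Since $q_*q^*\Omega^k_X=\Omega^k_X$, we get
\begin{equation}\label{H0}
\cH^0(\DB^k_\Sigma)=\{\alpha\in t_*W^k\mid\alpha|_\Phi\text{ is a section of }q^*\Omega^k_X\},
\end{equation}
and $\delta_k$ is the inclusion of this sheaf in $\iota_*\Omega^k_U$.

Now define
\[A_x:=\bigl(W^1|_\Phi\,/\,q^*\Omega^1_X\bigr)\big|_{F_x}.\]

\begin{lemma}\label{atiyah}
Let $x\in X$, and let $T^*_x$ be the cotangent space of $X$ at $x$.
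\begin{enumerate}
\item The bundle $W^k|_{F_x}$ has a filtration with graded pieces $\ext{k-a}T^*_x\otimes\ext{a}A_x$, $0\leq a\leq k$. The piece with $a=0$ is the subbundle $q^*\Omega^k_X|_{F_x}$.
\item For $a\geq1$ there is an exact sequence
\begin{equation}\label{res}
0\to\Omega^a_{F_x}\to\ext{a}A_x\to\Omega^{a-1}_{F_x}\to0.
\end{equation}
Its connecting map $H^0(\Omega^{a-1}_{F_x})\to H^1(\Omega^a_{F_x})$ is, up to sign, the cup product with $c_1(M_x)$. In particular, this map is injective for $a=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $A_x$ and the residue map give exact sequences
\[0\to T^*_x\otimes\cO_{F_x}\to W^1|_{F_x}\to A_x\to0,\qquad 0\to\Omega^1_{F_x}\to A_x\to\cO_{F_x}\to0.\]
Their exterior powers give (1) and \eqref{res}. If the $z_i$ are local equations of $\Phi$, a form $\eta\in H^0(\Omega^{a-1}_{F_x})$ has local lifts $\frac{dz_i}{z_i}\wedge\eta$. These differ by $d\log(z_i/z_j)\wedge\eta$, and by (G3) the cocycle $d\log(z_i/z_j)$ represents $\pm c_1(M_x)\in H^1(\Omega^1_{F_x})$. This class is nonzero because $M_x$ is ample.
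\end{proof}

\section{The Du Bois complex}\label{secDB}

\subsection{The pre-\texorpdfstring{$p$}{p}-Du Bois property}
We begin with a local vanishing statement, which will also serve for Theorem \ref{D}.

\begin{lemma}\label{vanish}
Let $G$ be a vector bundle on $P$ with $H^i(G|_{F_x}\otimes M_x^j)=0$ for all $x\in X$, $i>0$ and $j\geq0$. Then $R^it_*G=0$ for $i>0$.
\end{lemma}

\begin{proof}
Fix $i>0$. As $q$ is flat, cohomology and base change \cite[III.12.9]{Har} gives $R^iq_*(G(-j\Phi)|_\Phi)=0$ for $j\geq0$. Hence all the maps
\[\cdots\to R^it_*G(-2\Phi)\to R^it_*G(-\Phi)\to R^it_*G\]
are onto. But $R^it_*G(-j\Phi)=0$ for $j\gg0$, by Lemma \ref{ample} and Serre vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $0\leq k\leq p$. By Lemma \ref{atiyah}, $W^k(-\Phi)|_{F_x}$ is a successive extension of bundles $\Omega^a_{F_x}\otimes M_x$ with $0\leq a\leq k$. By $(Q3_p)$, Lemma \ref{vanish} applies to $G=W^k(-\Phi)$. So the outer terms of \eqref{steenbrink} are concentrated in degree zero, and therefore so is $\DB^k_\Sigma$.
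\end{proof}

\subsection{Reflexivity in degree zero}
The next proposition is the key step. It does not use the previous subsection.

\begin{proposition}\label{poles}
Let $k\geq0$. Suppose that $H^0(\ext{a}A_x)=0$ for all $x\in X$ and all $a$ with $\max\{1,k-n\}\leq a\leq k$. Then $\delta_k$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $V\subseteq\Sigma$ be open, and let $\alpha$ be a regular $k$-form on $V\cap U=t^{-1}(V)\setminus\Phi$. Take the least $m\geq0$ such that $\alpha$ is a section of $W^k(m\Phi)$ over $t^{-1}(V)$. For $x\in V\cap X$, this section restricts to
\[\alpha_x\in H^0\bigl(W^k|_{F_x}\otimes M_x^{-m}\bigr).\]
Since $M_x$ has a nonzero section, $M_x^{-m}$ embeds in $\cO_{F_x}$. So the pieces with $a\geq1$ in Lemma \ref{atiyah}(1) have no sections after twisting by $M_x^{-m}$; those with $a<k-n$ are zero to begin with. Consequently
\[\alpha_x\in H^0\bigl(q^*\Omega^k_X|_{F_x}\otimes M_x^{-m}\bigr)=\ext{k}T_x^*\otimes H^0(M_x^{-m}).\]
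If $m>0$, this space is zero because $M_x$ is ample. Then the section $\alpha$ of $W^k(m\Phi)$ vanishes at every point of $\Phi\cap t^{-1}(V)$, contrary to the choice of $m$. Hence $m=0$, and $\alpha|_\Phi$ takes its values in the subbundle $q^*\Omega^k_X$. By \eqref{H0}, $\alpha$ is a section of $\cH^0(\DB^k_\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $k=0$ the hypothesis of Proposition \ref{poles} is empty, so $\delta_0$ is an isomorphism. For the rest, recall that
\[h^a(\cO_X)=h^0(\Omega^a_X)=h^0(\Omega^a_{F_x})\]
by Hodge symmetry and birational invariance.

Suppose these numbers vanish for $1\leq a\leq p$. Then \eqref{res} gives $H^0(\ext{a}A_x)=0$ in the same range: for $a\geq2$ neither outer term has sections, and for $a=1$ the connecting map is injective. By Proposition \ref{poles}, $\delta_1,\dots,\delta_p$ are isomorphisms.

Conversely, let $0\neq\omega\in H^0(\Omega^k_X)$ with $k\geq1$. The form $q^*\omega+r^*\omega$ on $\Phi$ is invariant under the involution, so it equals $\theta^*\omega'$ for a regular form $\omega'$ on $X^{[2]}$. Indeed, near a ramification point $\theta$ is analytically $(s,y)\mapsto(s^2,y)$, and an invariant form is a combination of the forms $dy_I$ and $s\,ds\wedge dy_J$ with coefficients even in $s$. Now $\pi^*\omega'$ is a regular form on $P$, and its pull-back to $F_x$ is $b_x^*\omega\neq0$. Sections of $q^*\Omega^k_X$ pull back to zero on $F_x$. By \eqref{H0}, the restriction of $\pi^*\omega'$ to $U$ is not in the image of $\delta_k$.
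\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By $(Q1)$ and Ullery's theorem, $\Sigma$ is normal, hence seminormal. Its singular locus has codimension at least $n+1\geq2p+1$, and it is pre-$p$-Du Bois by Theorem \ref{A}. Since $\Sigma$ is normal and $X$ has codimension at least $2$, the sheaf $\cH^0(\DB^k_\Sigma)$ is reflexive exactly when $\delta_k$ is an isomorphism. Now apply Theorem \ref{B}.
\end{proof}

\subsection{A further result}
The same argument decides each degree separately. The statement below is not used elsewhere. It contains the results of \cite{ORS} on $\delta_k$ for $k\geq n+2$, which are obtained there under $(Q_n)$.

\begin{theorem}
Let $1\leq k\leq2n+1$. Then $\delta_k$ is an isomorphism if and only if $H^a(\cO_X)=0$ for all $a\geq1$ with $\min\{k-n,n\}\leq a\leq k$.
\end{theorem}

\begin{proof}
Let $\kappa$ be a K\"ahler form on $F_x$ in the class $c_1(M_x)$. For $1\leq a\leq n$ and $0\neq\eta\in H^0(\Omega^{a-1}_{F_x})$ we have $\int\kappa^{n-a+1}\wedge\eta\wedge\bar\eta\neq0$, so the connecting map of \eqref{res} is injective. Thus $h^0(\ext{a}A_x)=h^a(\cO_X)$ for $1\leq a\leq n$. The top exterior power is $\ext{n+1}A_x\cong\omega_{F_x}$, with $h^0(\omega_{F_x})=h^n(\cO_X)$. Sufficiency now follows from Proposition \ref{poles}.

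For necessity, let $0\neq\omega\in H^0(\Omega^a_X)$ with $a$ in the stated range. If $k\leq2n$, then $0\leq k-a\leq n$. Choose local functions $u_1,\dots,u_n$ on $\Sigma$ that restrict to coordinates on $X$, and put $\beta=du_1\wedge\dots\wedge du_{k-a}$. With $\omega'$ as above, $\pi^*\omega'\wedge t^*\beta$ restricts on $\Phi$ to $(q^*\omega+r^*\omega)\wedge q^*\beta$. This is not a section of $q^*\Omega^k_X$, so $\delta_k$ is not onto.

If $k=2n+1$, then $a=n$. Multiplying $q^*\omega\wedge r^*\omega$ by a nonzero section of $q^*L$ gives a nonzero section of $\omega_\Phi\otimes q^*L$. The bundle $\omega_P\otimes t^*\cO(1)$ has degree $-1$ on the fibers of $\pi$, hence no cohomology. So our section is the residue of a section of $\omega_P(\Phi)\otimes t^*\cO(1)$. The latter has a pole along $\Phi$, and again $\delta_k$ is not onto.
\end{proof}

\section{Higher rational singularities}\label{secrat}

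For $k=0,1$ we have $\Omega_X^{2n+1-k}=0$, so \eqref{steenbrink} gives $\DB_\Sigma^{2n+1-k}\cong\RR t_*W^{2n+1-k}(-\Phi)$. The pairing $W^k\otimes W^{2n+1-k}(-\Phi)\to\omega_P$ is perfect, so Grothendieck duality gives $\mathbf D_\Sigma(\DB_\Sigma^{2n+1-k})\cong\RR t_*W^k$. Therefore $\Sigma$ is pre-$1$-rational if and only if
\begin{equation}\label{rat}
R^it_*\cO_P=R^it_*W^1=0\quad\text{for all }i>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
Assume \eqref{rat} and fix $x\in X$. The composition
\[H^1(\Omega^1_P)\to H^1(\Omega^1_{F_x})\to H^1(A_x)\]
factors through the stalk $(R^1t_*W^1)_x=0$. By Lemma \ref{atiyah}(2), the kernel of the second map is spanned by $c_1(M_x)$. So the class of every divisor on $P$ restricts on $F_x$ to a multiple of the ample class $c_1(M_x)$.

Apply this to the pull-back by $\pi$ of the branch divisor of $\theta$, which restricts to $2E_x$. If $n\geq2$, then $E_x$ has degree $0$ on a curve disjoint from it and degree $-1$ on a line inside it, a contradiction. Hence $n=1$ and $F_x\cong X$. The fibers of $t$ now have dimension at most $1$, so $R^2t_*\cI_{F_x}=0$ and $(R^1t_*\cO_P)_x\to H^1(\cO_{F_x})$ is onto. Thus $X\cong\PP^1$, and $\deg L\geq3$ by $3$-very ampleness.

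Conversely, let $X=\PP^1$ and $L=\cO(d)$ with $d\geq3$, so that $M_x\cong\cO(d-2)$. By Lemma \ref{atiyah}(2), $A_x$ is a non-split extension of $\cO$ by $\cO(-2)$, hence $A_x\cong\cO(-1)^{\oplus2}$. As $W^1|_{F_x}$ is an extension of $A_x$ by $\cO$, Lemma \ref{vanish} applies to both $\cO_P$ and $W^1$. This gives \eqref{rat}.
\end{proof}

\end{document}
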